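\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\sub}[2]{[#1\backslash #2]}
\newcommand{\dual}[1]{\overline{#1}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\ax}{\mathsf{ax}}
\newcommand{\wk}{\mathsf{w}}
\newcommand{\con}{\mathsf{c}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Hc}[1]{\llbracket #1\rrbracket}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\redne}{\stackrel{\mathit{ne}}{\rightsquigarrow}}
\newcommand{\rc}{\rho_{\mathrm{c}}}
\newcommand{\spl}{^{\mathrm{s}}}
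\newcommand{\infr}[3]{\dfrac{#2}{#3}\,{\scriptstyle #1}}

\title{Herbrand-Confluence by Evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hetzl and Stra{\ss}burger discovered that non-erasing cut-elimination
determines a unique Herbrand-disjunction for every simple proof in
classical first-order logic. We give a short proof of this theorem for
arbitrary end-sequents. Each formula occurrence receives a finite set,
computed from the axioms downwards, and each reduction step is checked
locally with three identities for substitution. The published
definitions need three corrections, and we show by counterexamples that
the theorem fails without them.
\end{abstract}

\section{Introduction}

A classical proof of an existential statement contains witnesses, and
cut-elimination brings them to light. Which witnesses appear depends in
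general on the order of the reduction steps, and the number of possible
outcomes can be non-elementary~\cite{BH11}. It is therefore natural to
ask when the outcome is determined by the proof alone.

Hetzl and Stra{\ss}burger~\cite{HS12,HS13} answered this for
\emph{simple} proofs, whose cut formulas have at most one quantifier.
Their main theorem says that the \emph{Herbrand-content} of such a proof
can only decrease under cut-reduction, and stays the same if no subproof
is erased. Hence all normal forms of the non-erasing reduction have the
same Herbrand-disjunction. They obtain the content as the language of a
rigid tree grammar, following~\cite{Het12}. Rigidity is a global
condition on derivations. To restore it after the duplication of a
subproof, they analyze how paths of the grammar lie in the proof tree.
Universal quantifiers in the end-sequent require a second stage, by
Skolemization and deskolemization.

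In this paper we compute the content by recursion on the proof. A
quantified cut is read as an instruction: choose a witness from the
existential side and substitute it for the eigenvariable on the universal
side. A universal quantifier of the end-sequent is the same instruction
with only one term to choose from. Contraction reduction then says that
substitution distributes over union, and all inference permutations are
covered by the associativity of substitution. This is the whole
invariance argument (Lemma~\ref{lem.inv}). Grammars enter afterwards,
only to identify the invariant with the one in~\cite{HS13}.

The closest earlier work is by Afshari, Hetzl and Leigh~\cite{AHL16b}.
From it we take the ideas of interpreting each formula of each subproof
separately, of giving weakenings a default witness, and of checking
reductions locally. They use typed second-order grammars for $\Pi_2$-cuts
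and prenex existential end-sequents, and for some non-erasing steps,
among them the permutation of a cut with a $\forall$-inference, they
obtain only an inclusion. By evaluating a cut together with its
$\forall$-inference we get equalities, and need only sets of first-order
expressions. That line of work, which is related to the functional
interpretation of~\cite{GK05}, reaches arbitrary cuts by means of higher
types~\cite{AHL20,AEL25,Enq26}. Herbrand-confluence itself has been
extended to proofs with $\Pi_2$-cuts in~\cite{AHL16a}, again with
grammars constrained by rigidity, and a treatment of simple cuts by
expansion trees and constrained grammars is given in~\cite{Ziv14}. Our
three identities are familiar laws of the let-construct for finite
nondeterminism, in the style of Moggi~\cite{Mog91}.

One qualification is necessary. With the definitions exactly as printed
in~\cite{HS13}, the theorem is false. Two of the problems concern the
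bookkeeping of weakenings, and the third concerns disjunctions with
quantifiers on both sides. We prove the corrected theorem for all simple
proofs, all reduction steps and all end-sequents, also in its formulation
by grammars. We give a counterexample for each correction, and recover
the printed statement when the three problems do not arise. No result
of~\cite{HS13} is used.

Section~\ref{sec.calc} fixes the calculus. Section~\ref{sec.val} defines
values and Section~\ref{sec.inv} proves their invariance.
Section~\ref{sec.gram} relates them to Herbrand-sets and grammars. The
main theorem, its corollaries and the counterexamples are in
Section~\ref{sec.content}.

\section{Sequent Calculus and Cut-Elimination}\label{sec.calc}

We use the calculus of~\cite{HS13}. Formulas are built from literals,
$\top$ and $\bot$ by $\land,\lor,\exists,\forall$, and $\dual A$ is the
De~Morgan dual of $A$. Sequents are multisets, and the rules are
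\begin{gather*}
\infr{\ax}{}{A,\dual A}\qquad
\infr{\top}{}{\;\top\;}\qquad
\infr{\wk}{\Gamma}{\Gamma,A}\qquad
\infr{\con}{\Gamma,A,A}{\Gamma,A}\qquad
\infr{\cut}{\Gamma,A\quad \dual A,\Delta}{\Gamma,\Delta}\\[1ex]
\infr{\lor}{\Gamma,A,B}{\Gamma,A\lor B}\qquad
\infr{\land}{\Gamma,A\quad\Delta,B}{\Gamma,\Delta,A\land B}\qquad
\infr{\forall_\alpha}{\Gamma,A\sub x\alpha}{\Gamma,\forall x\,A}\qquad
\infr{\exists_t}{\Gamma,A\sub xt}{\Gamma,\exists x\,A}
\end{gather*}
with $A$ a literal in $\ax$. The formulas displayed in a conclusion are
\emph{main}, and $\Gamma,\Delta$ are the \emph{context}. The term $t$
counts as part of the inference $\exists_t$. All proofs are
\emph{regular}: no two inferences share an eigenvariable, and each
eigenvariable occurs only above its inference. This can be arranged by
renaming and is preserved by the steps below.

\begin{defi}
Writing proofs as terms, the \emph{reduction steps} are the following and
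their symmetric variants, applied to any subproof:
\[
\begin{array}{lrcl}
\text{axiom}&\cut(\psi,\ax)&\red&\psi\\
\text{quantifier}&\cut(\exists_t(\psi_1),\forall_\alpha(\psi_2))&\red&
  \cut(\psi_1,\psi_2\sub\alpha t)\\
\text{propositional}&\cut(\land(\psi_1,\psi_2),\lor(\psi_3))&\red&
  \cut(\psi_2,\cut(\psi_1,\psi_3))\\
\text{contraction}&\cut(\con(\psi),\chi)&\red&
  \con^*(\cut(\cut(\psi,\chi'),\chi''))\\
\text{weakening}&\cut(\wk(\psi),\chi)&\red&\wk^*(\psi)\\
\text{permutations}&\cut(\rr(\psi),\chi)&\red&\rr(\cut(\psi,\chi))\\
&\cut(\rr(\psi_1,\psi_2),\chi)&\red&\rr(\psi_1,\cut(\psi_2,\chi))
\end{array}
\]
In the permutations the cut formula lies in the context of $\rr$. In the
other steps it is main in the inferences shown. The proofs $\chi',\chi''$
are copies of $\chi$ with fresh eigenvariables, and $\con^*$ and $\wk^*$
contract and reintroduce the context of $\chi$. We write $\pi\red\pi'$
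also for a sequence of steps, and $\pi\redne\pi'$ for a
\emph{non-erasing} sequence, i.e., one without weakening reductions.
\end{defi}

\begin{defi}
A proof is \emph{simple} if each of its cuts is either quantifier-free or
of the form $\cut(\psi_1,\forall_\alpha(\psi_2))$, where the cut formulas
are $\exists x\,B$ and $\forall x\,\dual B$ with $B$ quantifier-free, and
the latter is main in $\forall_\alpha$.
\end{defi}

We treat such a quantified cut and its $\forall$-inference as a single
binary inference $\cut_\alpha(\psi_1,\psi_2)$, and reserve the name
$\forall$-inference for those acting on ancestors of the end-sequent.
These two kinds of inference are the \emph{binders}. The \emph{scope} of
$\forall_\alpha(\psi)$ or $\cut_\alpha(\psi_1,\psi)$ is $\psi$.

Permuting a cut into the universal side of $\cut_\alpha$ separates
$\forall_\alpha$ from its cut. In a \emph{reduction sequence of simple
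proofs}, as defined in~\cite{HS13}, the next step has to permute
$\forall_\alpha$ back down. The two steps together are just the binary
permutation with $\rr=\cut_\alpha$, and we count them as one. All
reduction sequences below are of this kind.

\section{Proofs and Values}\label{sec.val}

We first provide names for the eigenvariables of $\forall$-inferences.
Label each quantifier $\forall y$ of the end-sequent with a term
$f_y(x_1,\dots,x_m)$, where $f_y$ is a new symbol and
$\exists x_1,\dots,\exists x_m$ are the existential quantifiers in whose
scope it lies. Labels are inherited upwards through the proof, and
substitutions act on them. Thus each $\forall$-inference has a label
$f_y(t_1,\dots,t_m)$ whose arguments come from $\exists$-inferences below
it. In particular, regularity remains true with the labels included.
Every reduction step can be carried out on the labelled proof, and gives
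the labelling of the reduct, because labels are determined by the
end-sequent.

Let $*$ be a new constant, standing for a missing witness. Define the
\emph{canonical renaming} $\rc$ by $\alpha\rc=s\rc$ if $\alpha$ belongs
to a $\forall$-inference with label $s$, and $\alpha\rc=*$ if it belongs
to a cut. The recursion ends because $s$ contains only eigenvariables of
lower inferences. The terms $f_y(t_1,\dots,t_m)$ are the canonical
variable names of~\cite{HS13}, written as Skolem terms. The second clause
serves for the cuts that survive in a non-erasing normal form, whose
eigenvariables have no canonical name there.

An \emph{expression} is a term or a quantifier-free formula. For nonempty
sets $X,Y$ of expressions, a nonempty set $T$ of terms and
$\circ\in\{\land,\lor\}$ put, whenever this makes sense,
\[
X\sub\alpha T=\{e\sub\alpha t\mid e\in X,\ t\in T\},\qquad
X\circ Y=\{A\circ B\mid A\in X,\ B\in Y\}.
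\]
All occurrences of $\alpha$ in one expression receive the same term. The
following identities are immediate:
\begin{align}
X\sub\alpha T&=X&&\text{if $\alpha$ does not occur in $X$,}\label{eq.void}\\
X\sub\alpha{S\cup T}&=X\sub\alpha S\cup X\sub\alpha T,\label{eq.union}\\
X\sub\alpha T\sub\beta S&=X\sub\alpha{\,T\sub\beta S\,}
  &&\text{if $\beta$ does not occur in $X$.}\label{eq.assoc}
\end{align}

Write $e\le e'$ if $e$ results from $e'$ by replacing some subformulas by
$\bot$ and some subterms by $*$. For $e$ without $*$ this is the order
of~\cite{HS13}. Write $X\le Y$ if each $e\in X$ has some $e'\in Y$ with
$e\le e'$. This relation is transitive. The operations $X\cup Y$,
$X\circ Y$ and $X\sub\alpha T$ are monotone in both arguments, the last
because $e\le e'$ and $t\le t'$ imply $e\sub\alpha t\le e'\sub\alpha{t'}$.

\begin{defi}\label{def.H}
Call the existential cut formula of a quantified cut, and its quantified
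ancestors, \emph{witness occurrences}. The \emph{Herbrand-set} $\Hs(O)$
of an occurrence $O$ of a formula $A$ in a simple proof is defined as
follows.
\begin{itemize}
\item If $O$ is main in $\ax$ or $\top$, it is $\{A\}$.
\item If $O$ is main in $\wk$, it is $\{A\}$ if $A$ is quantifier-free,
  $\{*\}$ if $O$ is a witness occurrence, and $\{\bot\}$ otherwise.
\item If $O$ is main in $\con$ or in $\circ\in\{\land,\lor\}$, with
  immediate ancestors $O_1,O_2$, it is $\Hs(O_1)\cup\Hs(O_2)$ or
  $\Hs(O_1)\circ\Hs(O_2)$, respectively.
\item If $O$ is a witness occurrence that is main in $\exists_t$, it is
  $\{t\}$.
\item Otherwise $O$ has one immediate ancestor $O'$, and it is $\Hs(O')$.
\end{itemize}
We write $\Hs(\pi)$ for the union of these sets over the end-sequent of
$\pi$.
\end{defi}

This combines the Herbrand-sets and the sets of associated terms
of~\cite{HS13}. It differs from them only at weakenings, where the
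original has $\{\bot\}$ in place of $\{A\}$ and $\emptyset$ in place of
$\{*\}$. These are the first two corrections.

\begin{defi}\label{def.V}
The \emph{value} $\V(O)$ is defined by the same clauses, except at
binders:
\begin{itemize}
\item At $\forall_\alpha$ with label $s$, every $O$ in the conclusion has
  $\V(O)=\V(O')\sub\alpha s$.
\item At $\cut_\alpha(\psi_1,\psi_2)$ with existential cut formula
  occurrence $Q$, every $O$ that comes from $\psi_2$ has
  $\V(O)=\V(O')\sub\alpha{\V(Q)}$.
\end{itemize}
The \emph{Herbrand-content} $\Hc\pi$ is the union of the values in the
end-sequent of $\pi$.
\end{defi}

\begin{lem}\label{lem.basic}
Let $O$ be an occurrence of $A$ in the conclusion of a subproof $\psi$.
\begin{enumerate}
\item[(a)] $\V(O)$ is nonempty. Its variables occur in $\psi$ and are not
  eigenvariables of $\psi$.
\item[(b)] If $A$ is quantifier-free, then $\V(O)=\Hs(O)=\{A\}$.
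\item[(c)] If neither $\alpha$ nor any variable of $t$ is an
  eigenvariable of $\psi$, then the value of $O$ in $\psi\sub\alpha t$ is
  $\V(O)\sub\alpha t$.
\item[(d)] Replacing the eigenvariables of $\psi$ by fresh ones does not
  change $\V(O)$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a)--(c) are inductions on $\psi$. For (a), a binder removes its
eigenvariable from the values coming from its scope, and by regularity
that variable occurs nowhere else. For (b), the eigenvariable of a binder
does not occur in its conclusion, so \eqref{eq.void} applies. For (c),
substitution of a single term commutes with $\cup$ and $\circ$, and
\[
X\sub\beta S\sub\alpha t=X\sub\alpha t\sub\beta{\,S\sub\alpha t\,}
\]
if $\beta$ is different from $\alpha$ and does not occur in $t$. For (d),
rename one eigenvariable $\alpha$ to $\alpha'$. By (c), a value $X$ in
the conclusion of its scope becomes $X\sub\alpha{\alpha'}$, and
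$X\sub\alpha{\alpha'}\sub{\alpha'}T=X\sub\alpha T$ by \eqref{eq.assoc}.
\end{proof}

\section{Values and Cut-Elimination}\label{sec.inv}

The values in a conclusion depend only on the inference and on the values
in its premises. So a reduction step can be examined without regard to
the proof around it.

\begin{lem}\label{lem.inv}
Let one reduction step be applied to the last inference of a subproof of
a simple proof. Let $\V(O)$ and $\V'(O)$ be the values of an occurrence
$O$ in the conclusion of this subproof before and after the step. Then
$\V(O)\ge\V'(O)$, and $\V(O)=\V'(O)$ unless the step is a weakening
reduction.
\end{lem}

\begin{proof}
\emph{Axiom and propositional reduction.} All cuts involved are
quantifier-free, so no binder is involved and context occurrences keep
their values. The literal contributed by the axiom has the same value
before and after the step by Lemma~\ref{lem.basic}(b).

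\emph{Quantifier reduction.} The existential cut formula has value
$\{t\}$. An occurrence with value $X$ in $\psi_2$ gets $X\sub\alpha t$
before the step by definition, and after the step by
Lemma~\ref{lem.basic}(c). Occurrences from $\psi_1$ keep their values.

The remaining steps act on the last inference of one premise
$\Gamma,Q$ of the cut. Let $\chi$ be the proof of the other premise and
$\Delta$ its context. If the cut is a $\cut_\alpha$, then $Q$ is the
existential formula, since the universal one is main in $\forall_\alpha$.
Hence the cut leaves the values of $\Gamma$ unchanged. To an occurrence
$O$ in $\Delta$, with value $X$ in $\chi$, it gives the value $F(\V(Q))$,
where
\[
F(T)=X\sub\alpha T\ \text{ for $\cut_\alpha$},\qquad
F(T)=X\ \text{ for a quantifier-free cut.}
\]
By \eqref{eq.void}--\eqref{eq.assoc} and Lemma~\ref{lem.basic}(a), in
both cases
\begin{align}
F(T_1\cup T_2)&=F(T_1)\cup F(T_2),\label{eq.Funion}\\
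F(T\sub\beta S)&=F(T)\sub\beta S
  \qquad\text{if $\beta$ does not occur in $\chi$.}\label{eq.Fassoc}
\end{align}

\emph{Contraction reduction.} Let $Q_1,Q_2$ be the contracted
occurrences, so that $\V(Q)=\V(Q_1)\cup\V(Q_2)$. The two new cuts leave
the values of $\Gamma$ unchanged, and the upper one leaves that of $Q_2$
unchanged. By Lemma~\ref{lem.basic}(d), the two copies of $O$ get the
values $F(\V(Q_1))$ and $F(\V(Q_2))$. The final contractions form their
union, which is $F(\V(Q))$ by \eqref{eq.Funion}.

\emph{Permutations.} Let $Q'$ be the ancestor of $Q$ in a premise of
$\rr$. When moved above $\rr$, the cut does not change the values of the
other occurrences in that premise. So $\rr$ computes the same values for
$\Gamma$ in both orders, and if it is a binder, it substitutes the same
set $S$ for its eigenvariable $\beta$. Now consider $O$ in $\Delta$. If
$\rr$ is a binder with $Q'$ in its scope, then $O$ has the value
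$F(\V(Q')\sub\beta S)$ before the step and $F(\V(Q'))\sub\beta S$ after
it. These agree by \eqref{eq.Fassoc} and regularity. Otherwise $O$ has
the value $F(\V(Q'))$ in both orders.

\emph{Weakening reduction.} The values of $\Gamma$ are unchanged, and
each $O$ in $\Delta$ is now introduced by weakening. If it is
quantifier-free, its value is the same by Lemma~\ref{lem.basic}(b).
Otherwise its new value is $\{*\}$ or $\{\bot\}$, which is below every
nonempty set of terms or formulas, respectively.
\end{proof}

\section{Values and Grammars}\label{sec.gram}

Herbrand-sets are values with the substitutions left out. We now ask when
these substitutions can be made up for at the end of the proof.

For an eigenvariable $\alpha$ let $T_\alpha=\{s\}$ if it belongs to a
$\forall$-inference with label $s$, and $T_\alpha=\Hs(Q)$ if it belongs
to a cut with existential formula occurrence $Q$. Define a sequence
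$\Theta_\psi$ of operations, to be applied from left to right, by
\[
\Theta_{\forall_\alpha(\psi)}=\Theta_\psi\sub\alpha{T_\alpha},\qquad
\Theta_{\cut_\alpha(\psi_1,\psi_2)}=
  \Theta_{\psi_2}\sub\alpha{T_\alpha}\Theta_{\psi_1},
\]
and at all other inferences by concatenating the sequences of the
premises. An eigenvariable $\beta$ occurring in $T_\alpha$ comes later
than $\alpha$ in this sequence. Indeed, by regularity the binder of
$\beta$ either has the binder of $\alpha$ in its scope or, in the case of
$\cut_\alpha(\psi_1,\psi_2)$, lies in $\psi_1$.

Call a disjunction \emph{wide} if both disjuncts contain a quantifier.
Prenex sequents, for instance, have no wide disjunctions. The
\emph{split} variants $\Hs\spl$, $\V\spl$, $\Hc\cdot\spl$ are defined as
before, except that a $\lor$-inference with wide main formula forms
\[
(X\lor\{\bot\})\cup(\{\bot\}\lor Y)\qquad\text{instead of}\qquad X\lor Y.
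\]
The disjunctions of these two sets are propositionally equivalent. Like
the old operation, the new one yields nonempty sets, adds no variables,
is monotone and commutes with the substitution of a single term. Nothing
else was used about it, so Lemmas~\ref{lem.basic} and~\ref{lem.inv} hold
for $\V\spl$ too.

\begin{lem}\label{lem.postpone}
Let $\pi$ be simple. If its end-sequent has no wide disjunction, or if
all $T_\alpha$ are singletons, then $\Hc\pi=\Hs(\pi)\Theta_\pi$. In all
cases $\Hc\pi\spl=\Hs\spl(\pi)\Theta_\pi$.
\end{lem}

\begin{proof}
We show $\V(O)=\Hs(O)\Theta_\psi$ for $O$ in the conclusion of a subproof
$\psi$, by induction on $\psi$. By regularity and \eqref{eq.void}, the
operations belonging to one premise do not affect Herbrand-sets or values
from the other premise. They also do not affect the singletons introduced
by the last inference, and they distribute over unions. The case of
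$\forall_\alpha$ holds by definition. Two cases remain.

If $\psi=\cut_\alpha(\psi_1,\psi_2)$ and $O$ comes from $\psi_2$, then
\[
\Hs(O)\Theta_\psi
=\V(O')\sub\alpha{\Hs(Q)}\Theta_{\psi_1}
=\V(O')\sub\alpha{\Hs(Q)\Theta_{\psi_1}}
=\V(O')\sub\alpha{\V(Q)}
\]
by the induction hypothesis and repeated use of \eqref{eq.assoc}.

If $O$ is main in $\land$ or $\lor$, we use that
$(X\circ Y)\sub\alpha T=X\sub\alpha T\circ Y\sub\alpha T$ whenever $T$ is
a singleton or $\alpha$ is absent from $X$ or from $Y$. At a conjunction,
$X$ and $Y$ come from different premises, so each eigenvariable of $\psi$
is absent from one of them. At a disjunction that is not wide, one of
them is $\{A\}$ for a subformula $A$ of the conclusion, and contains no
eigenvariable of $\psi$. A wide disjunction must stem from the
end-sequent. Then either all $T_\alpha$ are singletons, or we are in the
split variant, where each of the two products has a factor $\{\bot\}$.
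\end{proof}

\begin{defi}
The \emph{grammar} $\G(\pi)$ has as non-terminals a start symbol $\theta$
and the eigenvariables of $\pi$. Its productions are $\theta\to A$ for
$A\in\Hs(\pi)$ and $\alpha\to t$ for $t\in T_\alpha$. A derivation of a
formula $e$ without non-terminals is \emph{rigid} if all positions at
which the same non-terminal occurred carry the same subterm of $e$. The
\emph{language} $L(\G(\pi))$ is the set of formulas with a rigid
derivation. The grammar $\G\spl(\pi)$ uses $\Hs\spl$ in place of $\Hs$.
\end{defi}

Apart from the weakening clause, $\G(\pi)$ is the grammar of~\cite{HS13}
with the canonical renaming built in, by the productions $\alpha\to s$
for labels $s$. Equivalently, it generates the language of the Skolemized
proof, which is how the content is computed there. So $L(\G(\pi))$ is the
set written $L(\G(\pi))\rc$ in that paper. The next lemma is also found
there; we include the argument.

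\begin{lem}\label{lem.lang}
$L(\G(\pi))=\Hs(\pi)\Theta_\pi$, and likewise for the split variant.
\end{lem}

\begin{proof}
Let $\alpha_1,\dots,\alpha_n$ be the eigenvariables in the order of
$\Theta_\pi$. Given $t_i\in T_{\alpha_i}$ for all $i$, let
$\sigma=\sub{\alpha_1}{t_1}\cdots\sub{\alpha_n}{t_n}$. As $t_i$ contains
only $\alpha_j$ with $j>i$, we have $\alpha_i\sigma=t_i\sigma$. Starting
from $A\in\Hs(\pi)$, rewrite every $\alpha_1$ to $t_1$, then every
$\alpha_2$ to $t_2$, and so on. This derives $A\sigma$ rigidly.

Conversely, take a rigid derivation of $e$ that starts with
$\theta\to A$. Let $\alpha_i\to t_i$ be a production used in it, or any
production for $\alpha_i$ if none is used. By downward induction on $i$,
every position of $\alpha_i$ carries $\alpha_i\sigma$ in $e$: a position
where $\alpha_i\to t_i$ was applied carries $t_i\sigma$, and by rigidity
so do the others. Hence $e=A\sigma$.
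\end{proof}

\section{Herbrand-Content}\label{sec.content}

We can now prove the main theorem. The end-sequent is arbitrary.

\begin{theorem}\label{thm.main}
For every reduction sequence $\pi\red\pi'$ of simple proofs we have
$\Hc\pi\ge\Hc{\pi'}$. If the sequence is non-erasing, then
$\Hc\pi=\Hc{\pi'}$. The same holds for $\Hc\cdot\spl$.
\end{theorem}

\begin{proof}
Consider one step. Lemma~\ref{lem.inv} compares the values in the
conclusion of the rewritten subproof. The rest of the proof is unchanged,
and it computes the content from these values by monotone operations. Now
use induction on the number of steps.
\end{proof}

By Lemmas~\ref{lem.postpone} and~\ref{lem.lang}, this is also a statement
about grammars.

\begin{cor}\label{cor.gram}
For every reduction sequence $\pi\red\pi'$ of simple proofs we have
$L(\G\spl(\pi))\ge L(\G\spl(\pi'))$, with equality if the sequence is
non-erasing. If the end-sequent has no wide disjunction, then
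$\G\spl=\G$ and $\Hc\pi=L(\G(\pi))$.\qed
\end{cor}

The result on normal forms needs neither splitting nor grammars.

\begin{cor}[Herbrand-confluence]\label{cor.confl}
Let $\pi$ be simple. If $\pi\redne\pi'$ and $\pi'$ is a normal form of
$\redne$, then $\Hs(\pi')\rc=\Hc\pi$. In particular, all these normal
forms have the same Herbrand-disjunction. If $\pi\red\pi'$ and $\pi'$ is
cut-free, then $\Hs(\pi')\rc\le\Hc\pi$.
\end{cor}

\begin{proof}
Consider a $\cut_\alpha$ in a non-erasing normal form. Its existential
cut formula is main in the inference above it, since no permutation
applies. That inference is neither $\exists$ nor $\con$, since no
quantifier or contraction reduction applies. So it is a weakening, and
$T_\alpha=\{*\}$. In both parts of the statement, therefore, all
$T_\alpha$ of $\pi'$ are singletons and $\Theta_{\pi'}$ is the
substitution $\rc$. Lemma~\ref{lem.postpone} gives
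$\Hc{\pi'}=\Hs(\pi')\rc$, and Theorem~\ref{thm.main} applies.
\end{proof}

It remains to justify the three corrections. The examples use the printed
definitions of~\cite{HS13}: a weakened formula has Herbrand-set
$\{\bot\}$, a weakened cut formula supplies no production, and the
content is the language of the unsplit grammar.

\begin{exa}[Weakened quantifier-free formulas]
Let $\psi$ prove $\dual p\land\dual q,\ p\lor q$ as follows. Weaken the
axiom for $p$ by $q$ and the axiom for $q$ by $p$, form $p\lor q$ in
both, apply $\land$, and contract the two copies of $p\lor q$. Let
$\chi=\lor(\land(\ax,\ax))$ prove the same sequent. Cut $p\lor q$ in
$\psi$ against $\dual p\land\dual q$ in $\chi$.

Reducing the contraction first leads, without weakening reductions, to
the normal form $\psi$. There $p\lor q$ has the Herbrand-set
$\{p\lor\bot,\ \bot\lor q\}$. If instead the last inference of $\chi$ is
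first permuted below the cut, then $p$ and $q$ are contracted separately,
and $p\lor q$ ends up with $\{p,\bot\}\lor\{\bot,q\}$. So the printed
Herbrand-sets of two cut-free normal forms differ. The cause is that an
axiom reduction can replace a literal from an axiom by a weakened one.
\end{exa}

\begin{exa}[Missing witnesses]
Weaken the axiom $q,\dual q$ by $\exists z\,P(z)$, and apply
$\cut_\alpha$ with the proof $\exists_\alpha(\ax)$ of
$\dual{P(\alpha)},\exists x\,P(x)$. Then form
$(\exists x\,P(x))\land\top$. As $\alpha$ has no production, the language
is $\{q,\dual q\}$. After the weakening reduction it also contains
$\bot\land\top$, which is below neither $q$ nor $\dual q$. With our
definitions, $P(*)\land\top$ provides the missing bound.
\end{exa}

\begin{exa}[Wide disjunctions]
Let $\psi$ be a cut-free proof of
$\dual{P(a)}\land\dual{P(b)},\ \exists z\,(P(z)\lor R(z))$ that ends by
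contracting two copies of the existential formula, with witnesses $a$ and
$b$. Let $\chi=\land(\exists_\alpha(\ax),\exists_\alpha(\ax))$ prove
$\dual{P(\alpha)}\land\dual{R(\alpha)},\ \exists x\,P(x),\ \exists y\,R(y)$.
Let $\pi$ be $\cut_\alpha(\psi,\chi)$ followed by the introduction of
$\exists x\,P(x)\lor\exists y\,R(y)$. The only disjunctions in
$L(\G(\pi))$ are $P(a)\lor R(a)$ and $P(b)\lor R(b)$.

After the contraction reduction, the grammar has the productions
\[
\theta\to P(\alpha')\lor R(\alpha''),\qquad\alpha'\to a,\qquad
\alpha''\to b,
\]
and so generates $P(a)\lor R(b)$. Both halves of the printed theorem
fail. Its proof assumes that no production mixes variables of the two
copies. The set $\Hc\pi$ contains all four disjunctions from the start,
because the cut is evaluated before the $\lor$-inference.
\end{exa}

\begin{rem}
These are the only obstacles to the printed statement. Suppose we keep
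$\{\bot\}$ for weakened quantifier-free formulas. Then
Lemma~\ref{lem.basic}(b) says only that all elements are $\le A$, which
still suffices for Lemma~\ref{lem.postpone}. In Lemma~\ref{lem.inv} only
the axiom reduction is affected: it gives $\ge$, with equality if the cut
formula has no ancestor introduced by weakening. Next, deleting the
productions $\alpha\to*$ removes from a language exactly the formulas
containing $*$. This preserves equality of languages, and it preserves
$L(\G(\pi))\ge L(\G(\pi'))$ if $\G(\pi)$ has no such production.

Hence, for end-sequents without wide disjunctions, the inequality
of~\cite{HS13} holds as printed if no witness occurrence in $\pi$ is
introduced by weakening. The equality holds as printed if no axiom
reduction is applied to a cut formula with an ancestor introduced by
weakening.
\end{rem}

\section{Conclusion}

Herbrand-confluence for simple proofs comes down to three identities for
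substituting a set of terms. What makes this possible is that information
crosses a simple cut in one direction only: the witnesses on the
existential side do not depend on the eigenvariable of the universal
side. With a quantifier alternation in the cut formula it crosses in both
directions, and sets of terms would have to give way to functions, as
in~\cite{AHL16b,AHL20}. We leave open whether the confluence theorem for
$\Pi_2$-cuts of~\cite{AHL16a} has an equally short proof along these
lines.

\end{document}
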